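\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}^s_0}
\newcommand{\dd}{\mathop{}\!d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sharp stability for the fractional parallel surface problem]{Sharp stability for the fractional parallel surface problem in arbitrary open sets}
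\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\subset\R^n$ be any bounded open set, and let $u$ be a non-negative solution of a semilinear Dirichlet problem for the fractional Laplacian in $\Omega=G+B_R$. We prove that the distance of $\Omega$ from a ball is bounded linearly by the Lipschitz seminorm of $u$ on $\partial G$. This determines the optimal stability exponent, which was left open by Dipierro, Poggesi, Thompson and Valdinoci, and removes the regularity assumption from their symmetry theorem.

We then show that the estimate remains linear when the Lipschitz seminorm is replaced by the oscillation of $u$ on $\partial G$. The constant now depends on the thickness of $G$, and a counter-example shows that this dependence cannot be dropped. We also obtain linear stability for the fractional Serrin problem.
\end{abstract}

\maketitle

\section{Introduction and results}

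This paper deals with the quantitative method of moving planes for the fractional Laplacian, and with the rate at which an overdetermined condition forces a domain to be round.

The method goes back to Alexandrov \cite{Ale62} and Serrin \cite{Ser71}. For nonlocal equations it rests on maximum principles for antisymmetric functions, see \cite{FJ15,JW16,SV19,DPTV22}. Quantitative forms of these principles have led to stability estimates for several overdetermined problems \cite{CDPPV23,DPTV24,DPTV26,GSW25,Akb26}.

To state the results, fix an integer $n\ge1$ and $s\in(0,1)$, and let
\[
(-\Delta)^su(x)=c_{n,s}\operatorname{P.V.}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\dd y,
\]
with $c_{n,s}$ chosen so that the symbol is $|\xi|^{2s}$. Given a bounded open set $\Omega\subset\R^n$ and a locally Lipschitz function $f:\R\to\R$, we consider
\begin{equation}\label{pde}
\begin{cases}
(-\Delta)^su=f(u)&\text{in }\Omega,\\
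u=0&\text{in }\R^n\setminus\Omega,\\
u\ge0,\quad u\not\equiv0&\text{in }\Omega.
\end{cases}
\end{equation}
By a solution we mean a bounded weak solution, see \S\ref{sec:def}. Solutions are of class $C^1$ in $\Omega$. Throughout the paper,
\[
D=\diam\Omega,\qquad L=[f]_{C^{0,1}([0,\|u\|_{L^\infty}])},\qquad p=\frac1{\|u\|_{L^1}}\int_{\R^n}x\,u(x)\dd x.
\]
We call $p$ the barycentre of $u$.

In the \emph{parallel surface problem} one has $\Omega=G+B_R=\{x\text{ s.t. }\dist(x,G)<R\}$, where $R>0$ and $G$ is open, and one requires $u$ to be constant on $\partial G$. Dipierro, Poggesi, Thompson and Valdinoci \cite[Theorem~1.4]{DPTV22} proved that $\Omega$ is then a ball, provided that $\partial G$ is $C^1$. The stability of this result is measured with the quantities
\begin{gather*}
\rho(\Omega)=\inf\{r_2-r_1\text{ s.t. }B_{r_1}(x)\subset\Omega\subset B_{r_2}(x)\text{ for some }x\in\Omega\},\\
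[u]_{\Gamma}=\sup_{x,y\in\Gamma,\ x\ne y}\frac{|u(x)-u(y)|}{|x-y|}.
\end{gather*}
Our first result is a linear estimate with no assumption on the shape of $G$.

\begin{thm}\label{thm:lip}
Let $G\subset\R^n$ be a non-empty bounded open set, let $\Omega=G+B_R$, and let $u$ solve \eqref{pde}. Set $\Lambda=\frac12\big[\,|\cdot-p|^2\big]_{\partial G}$. Then
\begin{equation}\label{main}
\rho(\Omega)\le4\Lambda\le C(n,s)\,\frac{(R^{-2s}+L)\,D^{n+2+2s}}{\|u\|_{L^1}}\,[u]_{\partial G}.
\end{equation}
Moreover, $u(y)\ge u(x)$ whenever $|y-p|\le|x-p|-2\Lambda$.
\end{thm}

\begin{cor}\label{cor:sym}
In the setting of Theorem~\ref{thm:lip}, suppose that $u$ is constant on $\partial G$. Then $G$ and $\Omega$ are balls centred at $p$, and in $\Omega$ the function $u$ is positive, radial and strictly decreasing in $|x-p|$.
\end{cor}

For the Laplacian in regular domains, symmetry was proved in \cite{Sha12,CMS15} and linear stability in \cite{CMS16}. For $s\in(0,1)$, an estimate $\rho(\Omega)\le C[u]_{\partial G}^{\beta}$ with $\beta=1/(s+2)$ was obtained in \cite{CDPPV23} for $f\equiv1$. It was extended in \cite[Theorem~1.1]{DPTV24} to nonlinearities with $f(0)\ge0$, for $G$ and $\Omega$ of class $C^1$. To our knowledge the best exponent so far, also from \cite{DPTV24}, is
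\[
\beta=\frac{\alpha}{1+\alpha(s+1)}<\frac1{1+s}\qquad\text{for $\Omega$ of class $C^\alpha$, $\alpha>1$.}
\]
That paper shows by means of ellipsoids that $\beta\le1$ is necessary \cite[Theorem~1.2]{DPTV24}. It poses the problem of finding the optimal exponent and suggests that the answer is $1$. Theorem~\ref{thm:lip} confirms this for every $s$, without any regularity of $G$ or $\Omega$ and without a sign condition on $f(0)$. The power of $D$ in \eqref{main} is optimal as well, see Example~\ref{ex:diam}.

The overdetermined condition involves no derivatives, so its natural deficit is not $[u]_{\partial G}$ but the weaker quantity $\osc_{\partial G}u=\max_{\partial G}u-\min_{\partial G}u$. For this deficit there is no estimate that is uniform in $G$, because $G$ may be very thin (Example~\ref{ex:thin}). Thinness turns out to be the only obstruction. Given $\omega:(0,1]\to(0,\infty)$, we say that $G$ is \emph{$\omega$-thick} if
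\[
G\cap B_t(x)\text{ contains a ball of radius }\omega(t)\qquad\text{for all }x\in G\text{ and }t\in(0,1].
\]
By compactness, every bounded open set is $\omega$-thick for some $\omega$. A uniform interior ball, cone or corkscrew condition gives $\omega(t)=ct$.

\begin{thm}\label{thm:osc}
In the setting of Theorem~\ref{thm:lip}, let $G$ be $\omega$-thick. Then
\[
\rho(\Omega)\le C\,\frac{\osc_{\partial G}u}{\|u\|_{L^1}},
\]
where $C$ depends only on $n$, $s$, $R$, $D$, $L$ and $\omega$.
\end{thm}

Letting the parallel surface tend to $\partial\Omega$, we also obtain linear stability for the fractional Serrin problem of \cite{FJ15}. We write $\delta_\Omega=\dist(\cdot,\partial\Omega)$.

\begin{thm}\label{thm:serrin}
Let $\Omega$ be a bounded open set of class $C^2$ that satisfies the interior sphere condition with radius $r$. Let $u$ solve \eqref{pde}, and suppose that, near $\partial\Omega$, the function $u/\delta_\Omega^s$ is $C^1$ up to the boundary. Then
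\[
\rho(\Omega)\le C(n,s)\,\frac{(1+Lr^{2s})\,D^{n+2+2s}}{r^s\,\|u\|_{L^1}}\,\big[u/\delta_\Omega^s\big]_{\partial\Omega}.
\]
\end{thm}

Under these hypotheses and $f(0)\ge0$, the exponents $1/(s+2)$ and, for $C^\alpha$ domains, $\alpha/(1+\alpha(s+1))$ were obtained in \cite{DPTV26}. As in that paper, the constants here are not claimed to be uniform as $s\to1$.

Let us explain where the gain comes from. Let $v$ be the difference between the reflection of $u$ across $\{x\cdot e=\lambda\}$ and $u$ itself. At the critical position, the deficit controls an integral of $v$. In \cite{CDPPV23,DPTV24,DPTV26} this is turned into a bound on the measure of the symmetric difference between $\Omega$ and its reflection, and the exponent is lost in that step. We use instead the identity
\begin{equation}\label{bary}
\int_{\{x\cdot e>\lambda\}}(x\cdot e-\lambda)\,v(x)\dd x=(\lambda-p\cdot e)\,\|u\|_{L^1}.
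\end{equation}
It shows that the integral controlled by the deficit already measures the distance from the plane to one fixed point. The centre of mass of the domain is a classical tool in the method of moving planes, see for instance \cite{CMV16}. The point here is to use that of the solution.

For Theorem~\ref{thm:osc} the planes have to be moved beyond the critical position, where $v$ may change sign. We bound the negative part of $v$ by an increment of the torsional rigidity (Proposition~\ref{prop:mp}), and we use a Hopf lemma that allows a negative part. In its statement, $\R^n_+=\{x_1>0\}$, and $v(x)/x_1$ stands for $\partial_1v(x)$ when $x_1=0$.

\begin{prop}\label{prop:hopf}
Let $L\ge0$ and $B_r(a)\subset B_d$, with $a_1\ge0$. Suppose that $v\in L^\infty(\R^n)\cap C^1(B_r(a))$ is odd in $x_1$ and vanishes outside $B_d$. Suppose also that, in $B_r(a)$, the distribution $(-\Delta)^sv$ is a function with $|(-\Delta)^sv|\le L|v|$. Set $A^\pm=\int_{\R^n_+}y_1v^\pm(y)\dd y$.
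\begin{enumerate}[(i)]
\item If $A^-=0$, then for all $x\in B_r(a)$ with $x_1\ge0$,
\[
\frac{v(x)}{x_1}\ge\frac{c(n,s)\,A^+}{d^{\,n+2+2s}(1+Lr^{2s})}\,\big(r^2-|x-a|^2\big)^s.
\]
\item In any case, $v(a)/a_1\ge cA^+-CA^-$, where $c,C>0$ depend only on $n,s,r,d,L$.
\end{enumerate}
\end{prop}

Part (i) is a variant of the quantitative maximum principles in \cite{DPTV24,DPTV26}, which refine the Hopf lemmas of \cite{SV19,DPTV22}. It is also close to the antisymmetric Harnack inequality of \cite{DTV22}. We prove both parts by passing to dimension $n+2$, an idea due to Dipierro, Kwa\'snicki, Thompson and Valdinoci \cite{DKTV24}.

\medskip

Section~\ref{sec:mp} contains the notation, the maximum principles and the examples. Proposition~\ref{prop:hopf} is proved in Section~\ref{sec:hopf}. Theorem~\ref{thm:lip}, Corollary~\ref{cor:sym} and Theorem~\ref{thm:serrin} are proved in Section~\ref{sec:lip}, and Theorem~\ref{thm:osc} in Section~\ref{sec:osc}. Two technical lemmas are deferred to Appendix~\ref{app}.

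\section{Maximum principles and counter-examples}\label{sec:mp}

\subsection{Definitions and notation}\label{sec:def}
We write $\phi^\pm=\max\{\pm\phi,0\}$ and
\[
\E(\phi,\varphi)=\frac{c_{n,s}}2\iint_{\R^n\times\R^n}\frac{(\phi(x)-\phi(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\dd x\dd y.
\]
For a bounded open set $U$, let $\Hs(U)$ be the closure of $C_c^\infty(U)$ in $H^s(\R^n)$. When $U$ is $C^1$, this is the space of $H^s$ functions vanishing outside $U$ that is used in \cite{DPTV24,DPTV26}. A \emph{solution} of \eqref{pde} is a non-negative function $u\in\Hs(\Omega)\cap L^\infty(\R^n)$, not identically zero, such that
\[
\E(u,\varphi)=\int_\Omega f(u)\varphi\dd x\qquad\text{for all }\varphi\in\Hs(\Omega).
\]
We set $M=\max\{|f(t)|\text{ s.t. }0\le t\le\|u\|_{L^\infty}\}$. The following facts are standard.

\smallskip
(F1) If a sequence of functions with compact support in $U$ is bounded in $H^s(\R^n)$ and converges in $L^2$, then its limit is in $\Hs(U)$. In particular, if $\phi\in\Hs(U)$, $\varphi\in H^s(\R^n)$ and $0\le\varphi\le\phi$, then $\varphi\in\Hs(U)$. To see this, use the sequence $\min\{\varphi,\phi_j^+\}$, where $\phi_j\in C_c^\infty(U)$ tends to $\phi$.

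\smallskip
(F2) One has $\E(\phi,\phi^+)\ge\E(\phi^+,\phi^+)$. For bounded $g$, let $\mathcal G_Ug\in\Hs(U)$ be the weak solution of $(-\Delta)^s\phi=g$ in $U$. The last inequality and (F1) give
\[
0\le\mathcal G_Ug\le\mathcal G_{\tilde U}g\qquad\text{if }g\ge0\text{ and }U\subset\tilde U.
\]
The torsion function of $U$ is $\psi_U=\mathcal G_U1$, and its torsional rigidity is $T(U)=\int\psi_U$. By scaling, $T(tU)=t^{n+2s}T(U)$. By \cite{Get61}, $\psi_{B_r}(x)=\gamma_{n,s}(r^2-|x|^2)^s$ in $B_r$, with $\gamma_{n,s}>0$.

\smallskip
(F3) One has $\|\phi\|_{L^2}^2\le C(n,s)\,|\{\phi\ne0\}|^{2s/n}\,\E(\phi,\phi)$; see the proof of \cite[Proposition~A.3]{DPTV22}.

\smallskip
(F4) If $\phi$ is bounded and $(-\Delta)^s\phi=g$ in $B_2$, then by \cite[Section~2]{RS14}
\begin{align*}
\|\phi\|_{C^\beta(B_{1/2})}&\le C\big(\|\phi\|_{L^\infty(\R^n)}+\|g\|_{L^\infty(B_2)}\big),\\
\|\phi\|_{C^{\beta+2s}(B_{1/2})}&\le C\big(\|\phi\|_{L^\infty(\R^n)}+\|\phi\|_{C^\beta(B_2)}+\|g\|_{C^\beta(B_2)}\big).
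\end{align*}
The first estimate holds for $0<\beta<2s$, and the second when $\beta>0$ and $\beta+2s$ are not integers. After finitely many applications, a solution of \eqref{pde} satisfies
\begin{equation}\label{reg}
\|u\|_{C^{1,s}(B_{r/2}(a))}\le C(n,s,r,L)\big(\|u\|_{L^\infty}+M\big)\qquad\text{if }B_r(a)\subset\Omega.
\end{equation}
We always take the representative of $u$ that is $C^1$ in $\Omega$ and zero elsewhere.

\begin{remark}
The pointwise solutions $u\in C^s(\R^n)$ of \cite[Theorem~1.4]{DPTV22} are solutions in the above sense. Indeed, in any ball compactly contained in $\Omega$, the pointwise maximum principle identifies $u$ with the classical solution of the linear problem with the same data. Hence (F4) applies and, for $t>0$, the function $u_t=(u-t)^+$ is Lipschitz with compact support in $\Omega$. Testing the equation with it gives $\E(u_t,u_t)\le M\|u\|_{L^1}$, so $u\in\Hs(\Omega)$ by (F1).
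\end{remark}

For $e\in\Sph^{n-1}$ and $\lambda\in\R$, we put
\[
H_{e,\lambda}=\{x\cdot e>\lambda\},\qquad Q_{e,\lambda}x=x-2(x\cdot e-\lambda)e,\qquad v_{e,\lambda}=u\circ Q_{e,\lambda}-u,\qquad w_{e,\lambda}=v_{e,\lambda}^-\,\chi_{H_{e,\lambda}},
\]
and we drop the subscripts when they are clear. Note that $v\circ Q=-v$ and $0\le w\le u$. Also,
\begin{equation}\label{closer}
|Qx-z|\le|x-z|\qquad\text{if one of $x,z$ lies in $\overline H$ and the other in $\R^n\setminus H$.}
\end{equation}

\subsection{Maximum principles}
In this subsection, $u$ solves \eqref{pde} in a bounded open set $\Omega$, and $H$ is any half-space. The first lemma is the usual computation behind antisymmetric maximum principles, compare \cite{FJ15,JW16}.

\begin{lem}\label{lem:test}
We have $w\in\Hs(\Omega\cap H)$. If $\varphi\in H^s(\R^n)$ is non-negative and vanishes wherever $w$ does, then $\E(w,\varphi)\le\E(u-u\circ Q,\varphi)$.
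\end{lem}

\begin{proof}
Let $\phi\in H^s(\R^n)$ satisfy $\phi\circ Q=-\phi$. For $x\in H$ and $y\notin H$ we have
\[
2|\phi(x)|\le|\phi(x)-\phi(y)|+|\phi(x)-\phi(Qy)|\qquad\text{and}\qquad|x-Qy|\le|x-y|.
\]
It follows that $\|\phi^-\chi_H\|_{H^s}\le C\|\phi\|_{H^s}$. Now let $u_j\in C_c^\infty(\Omega)$ tend to $u$ in $H^s$. The functions $\big((u_j^+\circ Q-u_j^+)^-\chi_H-1/j\big)^+$ have compact support in $\Omega\cap H$, are bounded in $H^s$, and tend to $w$ in $L^2$. The first claim follows from (F1).

For $y\in H$ we have $(v+w)(y)=v^+(y)$ and $(v+w)(Qy)=w(y)-v^+(y)$. In particular $\varphi\,(v+w)=0$. Writing $J(z)=c_{n,s}|z|^{-n-2s}$, we obtain
\[
\E(v+w,\varphi)=-\iint_{H\times H}\varphi(x)\Big(v^+(y)\big(J(x-y)-J(x-Qy)\big)+w(y)J(x-Qy)\Big)\dd x\dd y\le0,
\]
which is the second claim.
\end{proof}

The next result extends the maximum principle in sets of small measure to reflected caps that stick out of $\Omega$.

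\begin{prop}\label{prop:mp}
There is $\kappa_0=\kappa_0(n,s,L)>0$ with the following property. Let $\tilde\Omega$ be a bounded open set containing $\Omega\cup Q(\Omega\cap H)$, let $\Theta=T(\tilde\Omega)-T(\Omega)$, and suppose that $|\{w>0\}|\le\kappa_0$.
\begin{enumerate}[(i)]
\item We have $\E(w,w)\le4M^2\Theta$. In particular, $w=0$ if $Q(\Omega\cap H)\subset\Omega$.
\item If in addition $\psi_\Omega\circ Q\le\kappa_0$ in $\{w>0\}$, then $\|w\|_{L^1}\le4M\Theta$.
\end{enumerate}
\end{prop}

\begin{proof}
By (F3), we can fix $\kappa_0$ so that $L\kappa_0\le\frac12$ and $L\|w\|_{L^2}^2\le\frac12\E(w,w)$. Let $U=Q\Omega$, $\tilde U=Q\tilde\Omega$ and $g=f(u\circ Q)$. Then $|g|\le M$ in $\R^n$ and $u\circ Q=\mathcal G_Ug$. Set
\[
h=\psi_{\tilde U}-\psi_U,\qquad k=\mathcal G_{\tilde U}g-\mathcal G_Ug.
\]
Applying (F2) to $M\pm g$ gives $|k|\le Mh$. Both $h$ and $k$ lie in $\Hs(\tilde U)$ and are $\E$-orthogonal to $\Hs(U)$. Therefore
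\begin{equation}\label{hk}
\E(h,h)=\E(\psi_{\tilde U},h)=\int h=\Theta,\qquad\E(k,k)=\E(\mathcal G_{\tilde U}g,k)=\int gk\le M^2\Theta.
\end{equation}
Since $\Omega\cap H\subset\Omega\cap\tilde U$, Lemma~\ref{lem:test} allows us to test the equations for both $u$ and $\mathcal G_{\tilde U}g$ with $w$. We get
\[
\E(w,w)\le\E(u-u\circ Q,w)=\int\big(f(u)-f(u\circ Q)\big)w+\E(k,w)\le L\|w\|_{L^2}^2+\E(k,w).
\]
Thus $\E(w,w)\le2\E(k,w)$, and (i) follows from \eqref{hk} and the Cauchy--Schwarz inequality.

For (ii), let $j\ge1$ and write $\psi_U=\varphi_j+\phi_j$, where $\varphi_j=\min\{\psi_U,jw\}$ and $\phi_j=(\psi_U-jw)^+$. By (F1), $\varphi_j\in\Hs(\Omega)\cap\Hs(U)$ and $\phi_j\in\Hs(U)$. Since $\psi_U=\psi_\Omega\circ Q$, Lemma~\ref{lem:test} gives
\[
\E(w,\varphi_j)\le\int\big(f(u)-f(u\circ Q)\big)\varphi_j\le L\int w\,\psi_U\le\tfrac12\|w\|_{L^1}.
\]
By (F2) we have $\E(\psi_U-jw,\phi_j)\ge0$, so that $j\,\E(w,\phi_j)\le\int\phi_j\le T(U)$. Letting $j\to\infty$, we find $\E(w,\psi_U)\le\frac12\|w\|_{L^1}$. Finally, by (i) and \eqref{hk},
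\[
\|w\|_{L^1}=\E(w,\psi_{\tilde U})=\E(w,\psi_U)+\E(w,h)\le\tfrac12\|w\|_{L^1}+2M\Theta.\qedhere
\]
\end{proof}

\subsection{Counter-examples}
The exponent in Theorem~\ref{thm:lip} is optimal by \cite[Theorem~1.2]{DPTV24}. The following examples rule out three other improvements. In all of them $R=1$ and $f\equiv1$, so that $u=\psi_\Omega$ and $L=0$. By (F2) and (F3), $\|u\|_{L^1}$ stays between two positive constants.

\begin{example}[The power of $D$ in \eqref{main} cannot be lowered]\label{ex:diam}
Let $G=B_1(ke_1)\cup B_1(-ke_1)$ with $k$ large, so that $D=2k+4$ and $\rho(\Omega)\ge k$. With $B=B_2(ke_1)$, we have $u\chi_B=\mathcal G_B(1+g)$, where
\[
g(x)=c_{n,s}\int_{B_2(-ke_1)}\frac{u(y)}{|x-y|^{n+2s}}\dd y,\qquad\|g-g(ke_1)\|_{C^1(B)}\le Ck^{-n-1-2s}.
\]
By (F2) and (F4), $u$ differs from $(1+g(ke_1))\psi_B$ by at most $Ck^{-n-1-2s}$ in $C^1(\overline{B_1(ke_1)})$. The latter function is constant on $\partial B_1(ke_1)$, and $u$ is even. Hence $[u]_{\partial G}\le Ck^{-n-1-2s}$, and so $\rho(\Omega)\ge cD^{n+2+2s}[u]_{\partial G}$.
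\end{example}

\begin{example}[The constant in Theorem~\ref{thm:osc} must depend on $\omega$]\label{ex:thin}
Let $G=B_t(3e_1)\cup B_t(-3e_1)$ with $t\to0$. Then $u$ is even and, by \eqref{reg}, uniformly Lipschitz near $\pm3e_1$. Thus $\osc_{\partial G}u\le Ct$, while $\rho(\Omega)\ge3$. For $n\ge2$, the shell $G=\{3-t<|x|<3+t\}$ is a connected example, since $u$ is then radial.
\end{example}

\begin{example}[The exponent in Theorem~\ref{thm:osc} cannot be raised]
Let $n\ge2$, and let $G$ be the ellipsoid with semi-axes $1+t,1,\dots,1$, where $0<t<\frac12$. These sets are uniformly thick, and $\rho(\Omega)=t$. From $\psi_{B_2}\le u\le\psi_{B_{2+t}}$ we get $\osc_{\partial G}u\le Ct$.
\end{example}

\section{A Hopf lemma with a negative part}\label{sec:hopf}

We deduce Proposition~\ref{prop:hopf} from the following lemma, which involves no symmetry. Its proof combines two known devices: touching from below with the torsion function of a ball, as in \cite[Section~3]{DPTV24}, and a weighted maximum, as in \cite{CS11}.

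\begin{lem}\label{lem:harnack}
Let $N\ge1$ and $0<r\le d$. Suppose that $q\in L^1(\R^N)$ vanishes outside $B_d$, is continuous in $B_r$, and satisfies $|(-\Delta)^sq|\le L|q|$ in $B_r$ in the sense of distributions.
\begin{enumerate}[(i)]
\item If $q\ge0$, then $q(X)\ge c(N,s)\,d^{-N-2s}(1+Lr^{2s})^{-1}\|q\|_{L^1}(r^2-|X|^2)^s$ for all $X\in B_r$.
\item In any case, $q(0)\ge c\|q^+\|_{L^1}-C\|q^-\|_{L^1}$, where $c,C>0$ depend only on $N,s,r,d,L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\overline{B_\varrho(Z)}\subset B_r$ and $\beta\ge0$, and suppose that $q\ge-\beta$ in $B_{2\varrho}(Z)$. We claim that, for some $C_0=C_0(N,s)$ and all $X\in B_\varrho(Z)$,
\begin{equation}\label{basic}
C_0(1+L\varrho^{2s})\frac{q(X)+\beta}{(\varrho^2-|X-Z|^2)^s}\ge\frac{\|q^+\|_{L^1}}{d^{N+2s}}-\frac{C_0\|q^-\|_{L^1}}{\varrho^{N+2s}}+\Big(\frac1{C_0\varrho^{2s}}-C_0L\Big)\beta.
\end{equation}
Let $q_\delta$ be a mollification of $q$ at a small scale $\delta<\varrho/2$. Then $q_\delta+\beta+\delta>0$ in $B_{3\varrho/2}(Z)$. By the continuity of $q$, we have $|(-\Delta)^sq_\delta|\le L|q_\delta|+o(1)$ uniformly in $B_\varrho(Z)$ as $\delta\to0$.

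Let $\psi=\psi_{B_\varrho(Z)}$. The quotient $(q_\delta+\beta+\delta)/\psi$ attains its minimum $\kappa>0$ over $B_\varrho(Z)$ at an interior point $X_0$. The function $W=q_\delta+\beta+\delta-\kappa\psi$ is non-negative in $B_{3\varrho/2}(Z)$ and vanishes at $X_0$. Hence
\[
c_{N,s}\int_{\R^N}\frac{W(Y)}{|X_0-Y|^{N+2s}}\dd Y=-(-\Delta)^sW(X_0)\le\kappa+L\big(\beta+\kappa\gamma_{N,s}\varrho^{2s}\big)+o(1).
\]
Since $W\ge0$ in $B_{\varrho/2}(X_0)$, the integral is at least
\[
\int_{\R^N}\frac{W(Y)\dd Y}{\max\{|X_0-Y|,\varrho/2\}^{N+2s}}\ge\frac{\|q_\delta^+\|_{L^1}}{(3d)^{N+2s}}-\frac{\|q_\delta^-\|_{L^1}}{(\varrho/2)^{N+2s}}+\frac{c\beta}{\varrho^{2s}}-C\kappa,
\]
with $c$ and $C$ depending on $N$ and $s$. We combine the two inequalities, use $\kappa\le(q_\delta(X)+\beta+\delta)/\psi(X)$, and let $\delta\to0$. This proves \eqref{basic}.

Part (i) follows by taking $\beta=0$, $Z=0$ and $\varrho\to r$.

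For (ii), let $S$ be the maximum of $(r/2-|X|)^Nq^-(X)$ over $\overline{B_{r/2}}$. We first show that $S\le C\|q^-\|_{L^1}$. We may assume that $S>0$. Let $Z$ be a maximum point and, for $\theta\in(0,\frac14)$, put
\[
\varrho=\theta\,(r/2-|Z|),\qquad\beta=(1-2\theta)^{-N}q^-(Z).
\]
By maximality, $q\ge-\beta$ in $B_{2\varrho}(Z)$. Moreover, $q(Z)+\beta=\big(1-(1-2\theta)^N\big)\beta\le2N\theta\beta$. So \eqref{basic} at $X=Z$ gives
\[
\Big(\frac1{C_0}-C_0L(\theta r)^{2s}-2N\theta C_0(1+Lr^{2s})\Big)\beta\le\frac{C_0\|q^-\|_{L^1}}{\varrho^N}.
\]
Fix $\theta$ so small that the bracket is at least $1/(2C_0)$. Then $S\le(\varrho/\theta)^N\beta\le C\|q^-\|_{L^1}$.

Consequently $q\ge-C\|q^-\|_{L^1}$ in $B_{r/4}$. We obtain (ii) by using \eqref{basic} again, with $X=Z=0$, $\varrho=r/8$ and $\beta=C\|q^-\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hopf}]
Let $V$ be the union of $B_r(a)$ and its reflection across $\{x_1=0\}$. In $V$, the function $g=(-\Delta)^sv$ is odd in $x_1$ and satisfies $|g|\le L|v|$. Write the points of $\R^{n+2}$ as $(\xi,x')\in\R^3\times\R^{n-1}$, and define
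\[
\hat V=\{(\xi,x')\text{ s.t. }(|\xi|,x')\in V\},\qquad q(\xi,x')=\frac{v(|\xi|,x')}{|\xi|},\qquad\hat g(\xi,x')=\frac{g(|\xi|,x')}{|\xi|}.
\]
Then $q$ extends continuously to $\hat V$, vanishes outside $B_d$, and satisfies $\|q^\pm\|_{L^1(\R^{n+2})}=4\pi A^\pm$.

We claim that $(-\Delta)^sq=\hat g$ in $\hat V$ in the sense of distributions. By averaging over rotations, it suffices to consider test functions $\Phi\in C_c^\infty(\hat V)$ that are radial in $\xi$. Then $\phi(x)=x_1\Phi(x_1,0,0,x')$ is odd in $x_1$ and belongs to $C_c^\infty(V)$. Bochner's relation (see \cite{DKTV24}) states that
\[
(-\Delta)^s\phi(x)=x_1\,\big((-\Delta)^s\Phi\big)(x_1,0,0,x').
\]
Indeed, the same identity for $\Delta$ is a direct computation. It passes to the heat semigroups, and then to $(-\Delta)^s=|\Gamma(-s)|^{-1}\int_0^\infty(1-e^{t\Delta})\,t^{-1-s}\dd t$. Using polar coordinates in $\xi$, we find
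\[
\int_{\R^{n+2}}q\,(-\Delta)^s\Phi=2\pi\int_{\R^n}v\,(-\Delta)^s\phi=2\pi\int_Vg\,\phi=\int_{\hat V}\hat g\,\Phi,
\]
as claimed.

Let $\hat a=(a_1,0,0,a')$. Since $a_1\ge0$, we have $\big||\xi|-a_1\big|\le|\xi-(a_1,0,0)|$, and hence $B_r(\hat a)\subset\hat V$. Moreover, $|\hat g|\le L|q|$ in $\hat V$, and $q$ vanishes outside $B_{2d}(\hat a)$. Both statements now follow from Lemma~\ref{lem:harnack} with $N=n+2$, applied around $\hat a$ and evaluated at $(x_1,0,0,x')$.
\end{proof}

\section{Symmetry and linear stability for the parallel surface problem}\label{sec:lip}

From now on $\Omega=G+B_R$, the function $u$ solves \eqref{pde}, and we translate so that
\[
p=0.
\]
Since $p$ lies in the convex hull of $\Omega$, we have $\Omega\subset B_D$. For $x\ne y$, let
\[
\mu(x,y)=\frac{|x|^2-|y|^2}{2|x-y|}=\frac{x+y}2\cdot\frac{x-y}{|x-y|}.
\]
Then $x\in H_{e,\lambda}$ and $y=Q_{e,\lambda}x$ if and only if $e=(x-y)/|x-y|$ and $\lambda=\mu(x,y)$. By the triangle inequality,
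\begin{equation}\label{mu}
\mu(x,y)\ge\tfrac12\big(|x|-|y|\big)\qquad\text{if }|x|\ge|y|.
\end{equation}

Let $\Lambda\ge0$. Adapting a notion of Feldman and Kim \cite{FK14}, we say that a bounded open set $U$ has the \emph{$\Lambda$-reflection property} if $Q_{e,\lambda}(U\cap H_{e,\lambda})\subset U$ for all $e\in\Sph^{n-1}$ and all $\lambda\ge\Lambda$. Equivalently, $x\in U$ and $\mu(x,y)\ge\Lambda$ imply $y\in U$. By \eqref{mu}, such a set satisfies
\begin{equation}\label{balls}
\{|x|<r_U-2\Lambda\}\subset U\subset B_{r_U},\qquad\text{where }r_U=\sup_{x\in U}|x|.
\end{equation}
In particular $\rho(U)\le4\Lambda$. Indeed, $\rho(U)\le2\Lambda$ if $r_U>2\Lambda$, and otherwise $\rho(U)\le\diam U\le4\Lambda$.

For $x\in\Omega\cap\overline{H_{e,\lambda}}$, define
\[
q_{e,\lambda}(x)=\frac{v_{e,\lambda}(x)}{x\cdot e-\lambda}\quad\text{if }x\cdot e>\lambda,\qquad q_{e,\lambda}(x)=-2\partial_eu(x)\quad\text{if }x\cdot e=\lambda.
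\]

\begin{lem}\label{lem:key}
Let $\lambda\ge0$, $a\in\overline H$ and $B_r(a)\subset\Omega\cap Q\Omega$.
\begin{enumerate}[(i)]
\item If $w_{e,\lambda}=0$, then for all $x\in B_r(a)\cap\overline H$,
\begin{equation}\label{key}
q_{e,\lambda}(x)\ge K(r)\,\lambda\,\big(r^2-|x-a|^2\big)^s,\qquad\text{where }K(r)=\frac{c(n,s)\,\|u\|_{L^1}}{D^{n+2+2s}(1+Lr^{2s})}.
\end{equation}
\item In any case, $q_{e,\lambda}(a)\ge c\lambda\|u\|_{L^1}-C\|w_{e,\lambda}\|_{L^1}$, where $c,C>0$ depend only on $n,s,r,D,L$.
\end{enumerate}
\end{lem}

\begin{proof}
In $\Omega\cap Q\Omega$ we have $|(-\Delta)^sv|=|f(u\circ Q)-f(u)|\le L|v|$. Since $0\le\lambda\le a\cdot e\le D$, the ball $B_{2D}(\lambda e)$ contains $\Omega\cup Q\Omega$. So, after a rigid motion, Proposition~\ref{prop:hopf} applies with $d=2D$. The change of variables $x\mapsto Qx$ gives \eqref{bary}:
\[
A^+-A^-=\int_H(x\cdot e-\lambda)\big(u(Qx)-u(x)\big)\dd x=-\int_{\R^n}(x\cdot e-\lambda)\,u(x)\dd x=\lambda\|u\|_{L^1}.
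\]
Hence $A^+\ge\lambda\|u\|_{L^1}$. Since $A^-\le2D\|w\|_{L^1}$, both claims follow.
\end{proof}

We now move the planes, using sets of small measure as in \cite{BN91,FJ15}.

\begin{prop}\label{prop:planes}
Suppose that $\Omega$ has the $\Lambda$-reflection property, and let $e\in\Sph^{n-1}$ and $\lambda\ge\Lambda$. Then $w_{e,\lambda}=0$, and \eqref{key} holds for every ball $B_r(a)\subset\Omega$ with $a\in\overline{H_{e,\lambda}}$. In particular,
\begin{equation}\label{twopoint}
u(y)-u(x)\ge\tfrac14K(r)\,r^{2s}\big(|x|^2-|y|^2\big)\qquad\text{if }B_r(x)\subset\Omega\text{ and }\mu(x,y)\ge\Lambda.
\end{equation}
\end{prop}

\begin{proof}
We omit $e$ from the notation. Clearly $w_\lambda=0$ for $\lambda\ge D$, and $w_\lambda$ depends continuously on $\lambda$ in $L^1$. So there is a least $\lambda_*\ge\Lambda$ such that $w_\lambda=0$ for all $\lambda\ge\lambda_*$.

Suppose that $\lambda_*>\Lambda$. Then $\lambda_*>0$, and Lemma~\ref{lem:key}(i), applied in small balls, shows that $v_{\lambda_*}(x)>0$ for every $x\in\Omega\cap H_{\lambda_*}$. For such $x$, the function $u$ is continuous at $Q_{\lambda_*}x\in\Omega$, so $v_\lambda(x)>0$ for $\lambda$ close to $\lambda_*$. Since $\{w_\lambda>0\}\subset\Omega\cap H_\lambda$, dominated convergence gives $|\{w_\lambda>0\}|\to0$ as $\lambda\to\lambda_*$. By Proposition~\ref{prop:mp}(i), $w_\lambda=0$ for $\lambda$ near $\lambda_*$, which is a contradiction. Thus $\lambda_*=\Lambda$.

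Now let $\lambda\ge\Lambda$, $a\in\overline H$ and $x\in B_r(a)\subset\Omega$. If $x\in H$, then $Qx\in\Omega$ by assumption. If $x\notin H$, then $Qx\in B_r(a)$ by \eqref{closer}. Hence $B_r(a)\subset\Omega\cap Q\Omega$, and Lemma~\ref{lem:key}(i) applies. Taking $a=x$ gives \eqref{twopoint}, because $4\lambda(x\cdot e-\lambda)=|x|^2-|Qx|^2$.
\end{proof}

The usual alternative between internal tangency and orthogonality requires a regular boundary. We replace it with an observation about chords.

\begin{lem}\label{lem:chord}
Let $x\in G$ and $y\notin G$. Then there are $x_+,x_-\in\partial G$ such that $|x_+-x_-|\ge2\dist(x,\partial G)$ and $\mu(x_+,x_-)>\mu(x,y)$.
\end{lem}

\begin{proof}
Let $e=(x-y)/|x-y|$. The component of $G\cap(x+\R e)$ that contains $x$ is a segment with endpoints $x_\pm=x\pm t_\pm e\in\partial G$. Here $t_\pm\ge\dist(x,\partial G)>0$ and $t_-\le|x-y|$. Therefore
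\[
\mu(x_+,x_-)=x\cdot e+\tfrac12(t_+-t_-)>x\cdot e-\tfrac12|x-y|=\mu(x,y).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lip}
Let $\Lambda=\sup\{\mu(x,y)\text{ s.t. }x,y\in\partial G,\ x\ne y\}=\frac12\big[\,|\cdot|^2\big]_{\partial G}$. Then $G$ and $\Omega$ have the $\Lambda$-reflection property, and
\begin{equation}\label{general}
K(r)\,(Rr)^s\,\Lambda\le2[u]_{\partial G}
\end{equation}
for $r=R$. The estimate \eqref{general} also holds for $r>R$, provided that every point of $\partial G$ lies on the boundary of a ball of radius $r-R$ contained in $G$.
\end{prop}

\begin{proof}
Note that $0\le\Lambda\le D$. By Lemma~\ref{lem:chord}, $G$ has the $\Lambda$-reflection property. This passes to $\Omega$ in a standard way, compare \cite{CMS15}. Namely, let $\lambda\ge\Lambda$ and $x\in\Omega\cap H$, and pick $z\in G$ with $|x-z|<R$. If $z\in H$, then $Qz\in G$ and $|Qx-Qz|<R$. Otherwise $|Qx-z|<R$ by \eqref{closer}. In both cases $Qx\in\Omega$.

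Choose $x_j\ne y_j$ in $\partial G$ with $\lambda_j=\mu(x_j,y_j)\to\Lambda$, and let $e_j=(x_j-y_j)/|x_j-y_j|$. If $r=R$, let $a_j=x_j$. If $r>R$, let $a_j$ be the centre of a ball of radius $r-R$ in $G$ whose boundary contains $x_j$. In both cases $B_r(a_j)\subset\Omega$ and $|x_j-a_j|=r-R\le|y_j-a_j|$, so that $a_j\cdot e_j\ge\lambda_j$.

Along a subsequence, $(x_j,y_j,a_j,e_j)\to(x,y,a,e)$. Then $x,a\in\overline{H_{e,\Lambda}}$, $B_r(a)\subset\Omega$ and $|x-a|=r-R$. Since $u$ is $C^1$ near $\partial G$, we have, whether or not $x=y$,
\[
q_{e,\Lambda}(x)=\lim_{j\to\infty}\frac{2\big(u(y_j)-u(x_j)\big)}{|x_j-y_j|}\le2[u]_{\partial G}.
\]
On the other hand, Proposition~\ref{prop:planes} gives
\[
q_{e,\Lambda}(x)\ge K(r)\,\Lambda\,\big(r^2-(r-R)^2\big)^s\ge K(r)\,\Lambda\,(Rr)^s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
By Proposition~\ref{prop:lip} and \eqref{balls}, $\rho(\Omega)\le4\Lambda$. The second inequality in \eqref{main} is \eqref{general} with $r=R$. The last statement is trivial if $x\notin\Omega$ or $x=y$. Otherwise it follows from \eqref{mu} and \eqref{twopoint}.
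\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
By \eqref{main} we have $\Lambda=0$. So $G$ and $\Omega$ are balls centred at $0$, by Proposition~\ref{prop:lip} and \eqref{balls}. By \eqref{twopoint}, if $x\in\Omega$ and $|y|\le|x|$, then $u(y)\ge u(x)$, with strict inequality if $|y|<|x|$. Hence $u$ is radial and strictly decreasing in $\Omega$. Being non-negative, it is positive there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:serrin}]
Let $\nu$ be the outer unit normal to $\partial\Omega$, and let $P_t(z)=z-t\nu(z)$. Since $B_r(P_r(z))\subset\Omega$, we have $\delta_\Omega(P_t(z))=t$ for $0\le t\le r$. Moreover, every $x\in\Omega$ equals $P_{\delta_\Omega(x)}(z)$, where $z$ is a nearest boundary point. For $0<R<r$, put $G_R=\{x\in\Omega\text{ s.t. }\delta_\Omega(x)>R\}$. It follows that
\[
\Omega=G_R+B_R,\qquad\partial G_R=P_R(\partial\Omega),\qquad B_{r-R}(P_r(z))\subset G_R\quad\text{for all }z\in\partial\Omega.
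\]
Let $\phi=u/\delta_\Omega^s$, so that $u=R^s\phi$ on $\partial G_R$. Proposition~\ref{prop:lip} and \eqref{balls} give
\[
K(r)\,r^s\rho(\Omega)\le8\,[\phi]_{\partial G_R}.
\]
Now let $R\to0$. Since $\nu$ is $C^1$, we have $|P_R(z)-P_R(\tilde z)|\ge(1-o(1))|z-\tilde z|$ uniformly on $\partial\Omega$, and $\phi\circ P_R\to\phi$ in $C^1(\partial\Omega)$. On the compact hypersurface $\partial\Omega$, the $C^1$ norm controls $[\,\cdot\,]_{\partial\Omega}$. Hence $\limsup_{R\to0}[\phi]_{\partial G_R}\le[\phi]_{\partial\Omega}$, and the result follows.
\end{proof}

\section{Linear stability in terms of the oscillation}\label{sec:osc}

In this section we prove Theorem~\ref{thm:osc}. Constants depend only on $n,s,R,D,L,\omega$, which we call the data. Dividing $u$ by $\|u\|_{L^1}$ and rescaling $f$ accordingly does not change $L$, so we assume that
\[
\|u\|_{L^1}=1,\qquad p=0,\qquad\varepsilon:=\osc_{\partial G}u.
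\]
By Lemma~\ref{lem:apriori}, we then have $\|u\|_{L^\infty}+M\le C$. We begin with a stability statement without a rate.

\begin{lem}\label{lem:rough}
For every $\eta>0$ there is $\varepsilon_0>0$, depending only on $\eta$ and the data, such that $\Omega$ has the $\eta$-reflection property if $\varepsilon\le\varepsilon_0$.
\end{lem}

\begin{proof}
Let $\sigma\in(0,R/4)$, let $t=t(\sigma,R,D)$ be as in Lemma~\ref{lem:geom}, and let $\ell=\omega(t)$. Since $G$ contains a ball of radius $\ell$, the pairs $(x,y)\in\partial G\times\partial G$ with $|x-y|\ge\ell$ form a non-empty compact set. Let $\Lambda_\ell\in[0,D]$ be the maximum of $\mu$ on this set, attained at $(x,y)$, and let $e=(x-y)/|x-y|$.

By thickness, every point of $G$ is within distance $t$ of some $\bar z\in G$ with $\dist(\bar z,\partial G)\ge\ell$. By Lemma~\ref{lem:chord}, $G$ contains every $\zeta$ with $\mu(\bar z,\zeta)>\Lambda_\ell$. So, by Lemma~\ref{lem:geom}, $\Omega$ has the $(\Lambda_\ell+\sigma)$-reflection property. Since $\mu(x+\sigma e,y+\sigma e)=\Lambda_\ell+\sigma$ and $B_{R/2}(x+\sigma e)\subset\Omega$, estimate \eqref{twopoint} gives
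\[
c\,(\Lambda_\ell+\sigma)\le\frac{u(y+\sigma e)-u(x+\sigma e)}{|x-y|}.
\]
By \eqref{reg} and a cut-off, $u$ agrees in $G+B_{R/4}$ with a function $\tilde u$ such that $\|\tilde u\|_{C^{1,s}(\R^n)}\le C$. The function $\tilde u(\cdot+\sigma e)-\tilde u$ has Lipschitz constant at most $C\sigma^s$. Hence
\[
c\,(\Lambda_\ell+\sigma)\le\frac{u(y)-u(x)}{|x-y|}+C\sigma^s\le\frac\varepsilon\ell+C\sigma^s,
\]
where $c$ and $C$ do not depend on $\sigma$. Choosing first $\sigma$ and then $\varepsilon_0$ small, we get $\Lambda_\ell+\sigma\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
The set $G$ contains a ball of radius $r_0=\omega(1)$. With the notation of \eqref{balls}, we have $r_G\ge r_0$ and $r_\Omega=r_G+R\le D$. Let $\kappa_0$ be as in Proposition~\ref{prop:mp}. We fix $\eta>0$, depending only on the data, such that
\begin{equation}\label{eta}
8\eta\le\min\{R,r_0\},\qquad3n|B_1|D^{n-1}\eta\le\kappa_0,\qquad\gamma_{n,s}(10D\eta)^s\le\kappa_0.
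\end{equation}
By Corollary~\ref{cor:sym} we may assume that $\varepsilon>0$. Since $\rho(\Omega)\le D$, we may also assume that $\varepsilon$ is smaller than any given positive constant depending on the data. In particular, by Lemma~\ref{lem:rough}, $\Omega$ has the $\eta$-reflection property, and so $B_{r_\Omega-2\eta}\subset\Omega\subset B_{r_\Omega}$.

Let $\mathcal B=\overline{B_{r_\Omega-3\eta}}$. Then $\overline G\subset\mathcal B$, and $B_\eta(x)\subset\Omega$ for all $x\in\mathcal B$. By \eqref{twopoint},
\begin{equation}\label{mono}
u(y)-u(x)\ge c_1\big(|x|^2-|y|^2\big)\qquad\text{if }x\in\mathcal B\text{ and }\mu(x,y)\ge\eta.
\end{equation}
The aim is to replace $\eta$ by $C\varepsilon$ in the last condition. We fix $x^*\in\partial G$ with $|x^*|=r_G$, and we set $m=\min_{\partial G}u$.

\medskip\noindent\emph{Step 1: $G$ is almost a superlevel set of $u$.}
If $y\in\partial G$ and $|y|\le r_G-2\eta$, then \eqref{mu} and \eqref{mono} give $\varepsilon\ge u(y)-u(x^*)\ge2c_1\eta r_0$. This is false for small $\varepsilon$, so $B_{r_G-2\eta}$ does not meet $\partial G$. It does meet $G$, since it contains the centre of any ball of radius $r_0$ in $G$. Therefore
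\[
B_{r_G-2\eta}\subset G.
\]
Thus every $x\in\mathcal B\setminus G$ satisfies $|x|\ge r_0/2\ge2\eta$. For $0\le\theta<1$ we have $\mu(x,\theta x)\ge|x|/2\ge\eta$, and so \eqref{mono} yields
\begin{equation}\label{radial}
u(\theta x)-u(x)\ge\tfrac12c_1r_0\,|x-\theta x|\qquad\text{for all }x\in\mathcal B\setminus G\text{ and }\theta\in[0,1].
\end{equation}
Every point of $G$ has the form $\theta x$ with $x\in\partial G$ and $\theta\in[0,1]$. Conversely, for every $x\in\mathcal B\setminus G$ there is $\theta\in[0,1]$ with $\theta x\in\partial G$, and then $u(\theta x)\le m+\varepsilon$. We deduce from \eqref{radial} that
\begin{equation}\label{level}
G\subset\{x\in\mathcal B\text{ s.t. }u(x)\ge m\}\subset G+B_{C_1\varepsilon}.
\end{equation}

\medskip\noindent\emph{Step 2: $\Omega+B_{t\eta}\subset(1+t)\Omega$ for all $t>0$.}
Let $x\in\Omega$ and $z\in B_\eta$. We must show that the point $y=(x+tz)/(1+t)$, which lies on the segment from $z$ to $x$, belongs to $\Omega$. This is clear if $|x|<r_\Omega-2\eta$. Otherwise, $\mu(x,y)\ge\mu(x,z)\ge\frac12(r_\Omega-3\eta)\ge\eta$ by \eqref{mu}, and the reflection property gives $y\in\Omega$.

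\medskip\noindent\emph{Step 3: if $0\le\lambda\le\eta$ and $v_{e,\lambda}\ge0$ in $\mathcal B\cap H_{e,\lambda}$, then $\|w_{e,\lambda}\|_{L^1}\le C\varepsilon$.}
Since $\lambda\ge0$, we have $|Qz|\le|z|$ for $z\in\overline H$. So if $z\in G\cap H$, then $Qz\in\mathcal B$ and $u(Qz)\ge u(z)\ge m$. By \eqref{level}, $Qz\in G+B_{C_1\varepsilon}$.

Now let $x\in\Omega\cap H$, and pick $z\in G$ with $|x-z|<R$. If $z\in H$, then $\dist(Qx,G)<R+C_1\varepsilon$ by the above. If $z\notin H$, then $|Qx-z|<R$ by \eqref{closer}. Together with Step~2, this gives
\[
\Omega\cup Q(\Omega\cap H)\subset\Omega+B_{C_1\varepsilon}\subset\tilde\Omega:=(1+C_1\varepsilon/\eta)\,\Omega.
\]
Next, $\{w>0\}\subset\Omega\setminus\mathcal B\subset\{r_\Omega-3\eta<|x|<r_\Omega\}$, and this shell has measure at most $\kappa_0$ by \eqref{eta}. In the shell we have $|Qx|\ge|x|-2\lambda\ge r_\Omega-5\eta$, so that
\[
\psi_\Omega(Qx)\le\psi_{B_{r_\Omega}}(Qx)\le\gamma_{n,s}(10D\eta)^s\le\kappa_0.
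\]
Hence Proposition~\ref{prop:mp}(ii) applies, and
\[
\|w\|_{L^1}\le4M\big((1+C_1\varepsilon/\eta)^{n+2s}-1\big)\,T(B_D)\le C\varepsilon.
\]

\medskip\noindent\emph{Step 4: moving the planes to distance $C\varepsilon$ from the barycentre.}
Fix $e\in\Sph^{n-1}$. For $\lambda\in[0,\eta]$, let $\mathfrak m(\lambda)$ be the minimum of $q_{e,\lambda}$ over the cap $\mathcal B\cap\overline{H_{e,\lambda}}$. For $x$ in this cap we have $Qx\in\mathcal B$, and therefore
\[
B_\eta(x)\subset\Omega\cap Q\Omega\qquad\text{and}\qquad q_{e,\lambda}(x)=-2\int_0^1\partial_eu\big(x+\theta(Qx-x)\big)\dd\theta.
\]
Since $u\in C^1(\mathcal B)$ and the caps vary continuously with $\lambda$, the function $\mathfrak m$ is continuous. By Step~3 and Lemma~\ref{lem:key}(ii) with $r=\eta$,
\[
\mathfrak m(\lambda)\ge0\quad\Longrightarrow\quad\mathfrak m(\lambda)\ge c_2\lambda-C_2\varepsilon.
\]
Let $\lambda_0=2C_2\varepsilon/c_2$, which is less than $\eta$ for small $\varepsilon$. The set of $\lambda\in[\lambda_0,\eta]$ with $\mathfrak m(\lambda)\ge0$ is closed, and it contains $\eta$ by Proposition~\ref{prop:planes}. It is also relatively open, because $\mathfrak m(\lambda)\ge c_2\lambda/2>0$ at each of its points. Hence $\mathfrak m(\lambda)\ge c_2\lambda/2$ for all $\lambda\in[\lambda_0,\eta]$.

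The direction $e$ was arbitrary. Combining the last bound with \eqref{mono}, we obtain
\begin{equation}\label{final}
u(y)-u(x)\ge c\,\big(|x|^2-|y|^2\big)\qquad\text{if }x\in\mathcal B\text{ and }\mu(x,y)\ge\lambda_0.
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
Let $y\in\partial G\setminus\{x^*\}$. If $\mu(x^*,y)<\lambda_0$, then $r_G-|y|<2\lambda_0$ by \eqref{mu}. Otherwise, \eqref{final} gives $c\,r_0\,(r_G-|y|)\le\varepsilon$. In both cases $|y|\ge r_G-C\varepsilon$. Since $0\in G$, it follows that $B_{r_G-C\varepsilon}\subset G\subset B_{r_G}$. Adding $B_R$ to these sets, we conclude that $\rho(\Omega)\le C\varepsilon$.
\end{proof}

\appendix

\section{Technical lemmas}\label{app}

We prove here the two lemmas used in Section~\ref{sec:osc}. As there, $\Omega=G+B_R\subset B_D$, and $D\ge2R$.

\begin{lem}\label{lem:apriori}
If $u$ solves \eqref{pde} and $\|u\|_{L^1}=1$, then $\|u\|_{L^\infty}+M\le C(n,s,R,D,L)$.
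\end{lem}

\begin{proof}
Fix a non-negative function in $C_c^\infty(B_R)$ with integral $1$, and let $\varphi$ be a translate of it with support in $\Omega$. Testing the equation with $\varphi$ gives
\[
|f(0)|\le\int u\,|(-\Delta)^s\varphi|+L\int u\,\varphi\le C.
\]
By (F2), $u\le\mathcal G_{B_D}(|f(0)|+Lu)$. The Green function of $B_D$ is bounded in $L^\theta(B_D)$, uniformly with respect to the pole, for some $\theta=\theta(n,s)>1$. By H\"older's inequality and $\|u\|_{L^1}=1$,
\[
\|u\|_{L^\infty}\le C\big(1+\|u\|_{L^{\theta/(\theta-1)}}\big)\le C\big(1+\|u\|_{L^\infty}^{1/\theta}\big).
\]
Thus $\|u\|_{L^\infty}\le C$, and $M\le|f(0)|+L\|u\|_{L^\infty}\le C$.
\end{proof}

The second lemma says that adding $B_R$ turns an approximate reflection property into an exact one.

\begin{lem}\label{lem:geom}
Let $0\le\Lambda\le D$ and $0<\sigma\le R$, and put $b=R\sigma/(10D)$ and $t=\min\{1,b^2/(2R)\}$. Suppose that every point of $G$ is within distance $t$ of some $\bar z\in G$ such that $G$ contains all $\zeta$ with $\mu(\bar z,\zeta)>\Lambda$. Then $\Omega$ has the $(\Lambda+\sigma)$-reflection property.
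\end{lem}

\begin{proof}
Let $\lambda\ge\Lambda+\sigma$, $x\in\Omega\cap H_{e,\lambda}$ and $y=Qx$. Pick $z\in G$ with $|x-z|<R$. If $z\notin H$, then $y\in\Omega$ by \eqref{closer}. So we assume that $z\in H$, and we let $\bar z$ be the corresponding point from the hypothesis.

Let $z-\tau e$ be the point closest to $y$ on the segment from $z$ to $Qz$, so that $0\le\tau\le2(z\cdot e-\lambda)$. Its distance from $y$ is at most $|y-Qz|=|x-z|<R$. Since $y\cdot e<\lambda<z\cdot e$, we also have $\big(y-(z-\tau e)\big)\cdot e\le0$. Therefore
\[
\big|y-\big(z-(\tau+b)e\big)\big|^2<R^2+b^2.
\]
It follows that $\zeta_0=\bar z-(\tau+b)e$ satisfies $|y-\zeta_0|<R+b^2/(2R)+t\le R+b^2/R$. Hence there is $\zeta\in B_R(y)$ with $|\zeta-\zeta_0|\le b^2/R$. It remains to show that $\zeta\in G$.

Let $F(\xi)=|\bar z|^2-|\xi|^2-2\Lambda|\bar z-\xi|$. Since $t+b/2\le b\le\sigma/2$, we have
\[
F(\zeta_0)=2(\tau+b)\Big(\bar z\cdot e-\frac{\tau+b}2-\Lambda\Big)\ge2(\tau+b)\Big(\lambda-\Lambda-t-\frac b2\Big)\ge b\sigma.
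\]
In particular $|\zeta_0|\le|\bar z|\le D$, and so $|\zeta|\le2D$. Thus
\[
F(\zeta)\ge F(\zeta_0)-5D\,|\zeta-\zeta_0|\ge b\sigma-\frac{5Db^2}R=\frac{b\sigma}2>0.
\]
This means that $\zeta\ne\bar z$ and $\mu(\bar z,\zeta)>\Lambda$. So $\zeta\in G$, and $y\in\Omega$.
\end{proof}

\end{document}
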